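# Rabi-induced localization of a binary condensate in a spin-asymmetric quasiperiodic potential: proof of the threshold and its exact scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the ground state of a linear Rabi-coupled pseudospin-1/2 Bose-Einstein condensate in which a bichromatic lattice acts on one spin component only. For the golden ratio of wavenumbers, and for every other badly approximable ratio, we prove that the infinite system has a localization transition in deep lattices. The ground state is extended when the Rabi coupling is below a constant multiple of $V_1^{1/4}E_R^{3/4}$, where $V_1$ is the lattice depth and $E_R$ the recoil energy. It is exponentially localized at all couplings above another constant multiple of the same scale. The threshold is therefore of the order of the geometric mean of the recoil energy and the well frequency, which corrects the previously proposed scaling law. We also obtain two-sided bounds on the width and spin population of the localized state, and show that no Rabi coupling localizes the condensate in a shallow lattice.

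## I. Introduction

Quasiperiodic potentials provide a setting where Anderson localization [1] competes with extended motion already in one dimension. The resulting transition was predicted by Aubry and André [2], proved for their model by Jitomirskaya [3], and observed with a noninteracting Bose-Einstein condensate (BEC) in a bichromatic optical lattice [4].

In a binary condensate, localization can be passed from one component to the other. Dos Santos and Cardoso [5] found numerically that a potential-free component localizes when it is linearly coupled to a component in a quasiperiodic lattice. Li and Das Sarma [6] studied a related tight-binding ladder. Sarkar, Mardonov, Sherman, and Mishra [7] reported, from calculations in a finite box, that the ground state localizes above a threshold Rabi coupling. They estimated the threshold by comparing the width of the state bound to one harmonic well with the distance to the neighboring wells. For lattice depths multiplied by $\nu$ and wavenumbers by $\kappa$, they stated that it rescales as $\nu^{-3/8}\kappa^{-1/4}$.

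Rigorous results are available for related systems. For a single component, Kozlov [8] constructed quasiperiodic ground states in weak potentials. Fröhlich, Spencer, and Wittwer [9] proved low-energy localization in deep bichromatic lattices for almost every phase, and Bjerklöv [10] obtained localized states at the spectral edges of discrete models. For multicomponent tight-binding models there are localization theorems [11] and exactly solvable cases [12]. To our knowledge, none of these results locates the Rabi threshold. The difficulty is that near the threshold one component feels a very strong potential, while almost all atoms are in the other component and spread over many wells.

In this work we prove that the transition exists and determine its position up to constant factors, uniformly in the lattice depth. The threshold rescales as $\nu^{1/4}\kappa^{3/2}$.

Section II introduces the model and the observables. Section III states the result and compares it with Ref. [7], and Sec. IV concludes. The complete proof is in Appendices A–C.

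## II. Mean-field model and observables

### A. Coupled Gross-Pitaevskii equations

The threshold of Ref. [7] refers to the condensate without self-interaction. Its stationary states satisfy ($\hbar=m=1$)

$$
\begin{aligned}
\mu\psi_\uparrow&=-\tfrac12\psi_\uparrow''+V(x)\psi_\uparrow+\Omega_0\psi_\downarrow,\\
\mu\psi_\downarrow&=-\tfrac12\psi_\downarrow''+\Omega_0\psi_\uparrow ,
\end{aligned}\tag{1}
$$

with Rabi coupling $\Omega_0>0$ and

$$V(x)=V_1\sin^2(k_1x)+V_2\sin^2(k_2x).\tag{2}$$

We work on the whole line and fix the positive ratios $r=V_2/V_1$ and $\alpha=k_2/k_1$. We assume that $\alpha$ is badly approximable:

$$\inf_{n\in\mathbb Z^2\setminus\{0\}}|n|\,|n_2-\alpha n_1|>0 .\tag{3}$$

Every quadratic irrational satisfies this condition, including the value $(\sqrt5-1)/2$ used in Ref. [7].

The relevant scales are

$$E_R=\frac{k_1^2}{2},\qquad \epsilon=\Big(\frac{E_R}{V_1}\Big)^{1/4},\qquad \Omega_*=V_1^{1/4}E_R^{3/4}.\tag{4}$$

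The central well has frequency $\omega_0=2\sqrt{(1+r\alpha^2)V_1E_R}$, so $\Omega_*$ is a fixed multiple of $\sqrt{E_R\omega_0}$.

Throughout, $c$ and $C$ denote positive constants that depend only on $r$ and $\alpha$ and may change from line to line. We write $A\asymp B$ if $cB\le A\le CB$.

### B. Definition of spin-dependent observables

Let $\mu_0$ be the bottom of the spectrum of Eq. (1). We call the ground state *localized* if Eq. (1) has an exponentially decaying solution at $\mu_0$. We call it *extended* if there is no normalizable solution at $\mu_0$, but there is one whose components are quasiperiodic and bounded away from zero.

For a normalized even state and $j=\uparrow,\downarrow$, the population, width, and inverse participation ratio are

$$N_j=\int|\psi_j|^2dx,\quad w_j^2=\frac1{N_j}\int x^2|\psi_j|^2dx,\quad \chi_j=\frac1{N_j^2}\int|\psi_j|^4dx .\tag{5}$$

## III. Ground state of induced localization

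### A. Threshold Rabi coupling

**Theorem.** *There are constants $c,C>0$, depending only on $r$ and $\alpha$, with the following properties.*

*(a) If $\Omega_0\le c\,\Omega_*$, or if $V_1\le cE_R$ and $\Omega_0$ is arbitrary, the ground state is extended, and $\sup|\psi_\downarrow|\le2\inf|\psi_\downarrow|$.*

*(b) If $V_1\ge CE_R$ and $\Omega_0\ge C\,\Omega_*$, the ground state is localized, nondegenerate, and even. With*

$$\gamma=k_1\min\{\epsilon\,(\Omega_0/\Omega_*)^2,\ \epsilon^{-1}\},\tag{6}$$

*both components satisfy*

$$\int_{|x|>t}|\psi_j|^2dx\le CN_je^{-c\gamma t}\qquad(t\ge0),\tag{7}$$

*and*

$$w_\downarrow\asymp\gamma^{-1},\qquad\chi_\downarrow\asymp\gamma,\qquad N_\uparrow\asymp(\epsilon\gamma/k_1)^2 .\tag{8}$$

Let $\Omega_-$ be the largest coupling below which the ground state is always extended, and $\Omega_+$ the smallest above which it is always localized. For $V_1\ge CE_R$ the theorem gives

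$$c\,V_1^{1/4}k_1^{3/2}\le\Omega_-\le\Omega_+\le C\,V_1^{1/4}k_1^{3/2}.\tag{9}$$

### B. Origin of the scaling

The following picture explains Eq. (9). It is not used in the proof.

For $\Omega_0\ll\omega_0$, a harmonic well in the spin-up component acts on the spin-down component as a narrow attractive potential. This potential binds a state of width $\omega_0^{3/2}/\Omega_0^2$ [7].

In the potential (2), the bottom of the $n$th well lies at a height of order $V_1\,\mathrm{dist}(n\alpha,\mathbb Z)^2$. Only wells whose bottoms lie below about $\omega_0$ attract as strongly as the central one. They make up a fraction of order $\epsilon$ of all wells, so their spacing is $1/(\epsilon k_1)$. The state delocalizes when its width reaches this spacing, which gives $\Omega_0^2\sim E_R\omega_0$.

### C. Comparison with the single-well estimate

Reference [7] instead equates the width with the lattice period. That criterion evaluates to $\nu^{3/8}\kappa^{5/4}$, rather than the law $\nu^{-3/8}\kappa^{-1/4}$ stated there. Equation (9) excludes both. In particular, the criterion overestimates the threshold by the unbounded factor $(V_1/E_R)^{1/8}$ and marks only a crossover inside the localized phase.

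Equation (8) gives the following orders of magnitude in a deep lattice.

| Rabi coupling $\Omega_0$ | $k_1w_\downarrow$ | $N_\uparrow$ |
|---|---|---|
| $CV_1^{1/4}E_R^{3/4}$ (onset) | $(V_1/E_R)^{1/4}$ | $E_R/V_1$ |
| $V_1^{3/8}E_R^{5/8}$ (criterion of [7]) | $1$ | $(E_R/V_1)^{1/2}$ |
| $\omega_0$ and above | $(E_R/V_1)^{1/4}$ | $1$ |

Thus the condensate is already exponentially localized while it covers many lattice periods and only a fraction $E_R/V_1$ of its atoms feels the potential. The single-well power laws $w_\downarrow\sim\omega_0^{3/2}/\Omega_0^2$ and $N_\uparrow\sim(\Omega_0/\omega_0)^4$ of Ref. [7] hold in the full lattice throughout $C\Omega_*\le\Omega_0\le\omega_0$.

For the parameters of Ref. [7], $V_1=1$ and $k_1=0.35$, one has $\Omega_*\approx0.12$. The densities shown there are spread out at $\Omega_0=0.08$ and localized at $\Omega_0=0.2$. Since we do not evaluate $c$ and $C$, this agreement is only a consistency check.

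## IV. Conclusion and future outlook

We have proved that the Rabi coupling drives a ground-state localization transition in the infinite spin-asymmetric bichromatic lattice. In deep lattices it occurs at $\Omega_0\asymp\sqrt{E_R\omega_0}$, and in shallow lattices it is absent. We have also determined the spin-down width and the spin-up population, up to constants, from the onset of localization to arbitrarily strong coupling. These laws could be tested in spin-dependent lattices such as those of Ref. [13].

The theorem does not describe the window $c<\Omega_0/\Omega_*<C$. In particular, it does not show that $\Omega_-=\Omega_+$. This question, the effects of self-interaction and driving, and wavenumber ratios that violate Eq. (3) are left for future work.

## Appendix A: Analytical tools

### 1. Notation

We measure lengths in $1/k_1$ and energies in $E_R$, and put $\Omega=\Omega_0/E_R$. Then $\Omega_*$ becomes $1/\epsilon$ and $\gamma=\min(\Omega^2\epsilon^3,1/\epsilon)$. It suffices to consider real functions $\psi=(a,b)=(\psi_\uparrow,-\psi_\downarrow)$. A prime denotes $\partial_x$, and $\|\cdot\|$ is the $L^2$ norm.

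The potential is the restriction to $y=0$ of

$$V=\epsilon^{-4}U,\qquad U(x,y)=\sin^2(x-r\alpha y)+r\sin^2(\alpha x+y).$$

The zeros of $U$, which we call *wells*, form its period lattice $\Lambda$:

$$(x_i,y_i)=\frac{\pi}{1+r\alpha^2}(n_1+r\alpha n_2,\ n_2-\alpha n_1),\qquad n\in\mathbb Z^2 .$$

The reciprocal vectors are $q=(\xi,\zeta)=2(n_1+\alpha n_2,\ n_2-r\alpha n_1)$. Let $d(x,y)$ be the distance to $\Lambda$. For nonzero lattice points and nonzero $q$, Eq. (3) gives

$$|y_i|\ge\frac{c_0}{\max(1,|x_i|)},\qquad|\xi|\ge\frac c{|q|},\qquad d(x,0)\ge\min\Big(|x|,\frac c{|x|}\Big).\tag{A1}$$

The third bound follows from the first, because the well nearest to $(x,0)$ lies within $2|x|$ of the origin.

We have $U(-x,-y)=U(x,y)$, and the quadratic part of $U$ at the origin is $(1+r\alpha^2)(x^2+ry^2)$, with no mixed term. Moreover,

$$U\asymp d^2,\qquad|\nabla U|^2\le CU,\qquad\partial_x^2U,\ \partial_y^2U\ge c-CU.\tag{A2}$$

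Fix $x_*>0$ such that $d^2=x^2+y^2$ and $\partial_x^2U,\partial_y^2U\ge c$ for $|x|,|y|\le x_*$.

We work in two settings. One is a line of constant $y$, where we set $\rho=0$. The other is the torus $\mathbb R^2/\Lambda$ with normalized measure and a regularization parameter $0<\rho\le1$. The torus average is $\langle\cdot\rangle$. Put $\Delta=\partial_x^2+\rho\partial_y^2$ and $|Df|^2=(\partial_xf)^2+\rho(\partial_yf)^2$. The ground-state equations are

$$(-\Delta+V+E)a=\Omega b,\qquad(-\Delta+E)b=\Omega a,\tag{A3}$$

where $-E$ is the bottom of the spectrum. Thus $0\le E\le\Omega$ and

$$Q(\psi)=\int|D\psi|^2+Va^2-2\Omega ab+E|\psi|^2\ \ge0\tag{A4}$$

for all $\psi\in H^1$. On the line $y$ we write $Q_y$. All lines have the same $E$, because each is dense in the torus.

For a positive solution $(a,b)$ of Eq. (A3), integration by parts gives

$$Q(af,bg)=\int a^2|Df|^2+b^2|Dg|^2+\Omega ab(f-g)^2.\tag{A5}$$

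A bounded positive solution has $a\le b$, since $(-\Delta+E+\Omega)(b-a)=Va\ge0$.

On a line we also use the IMS formula [14]: if $\sum_k\varphi_k^2=1$, then

$$Q(\psi)=\sum_kQ(\varphi_k\psi)-\int\sum_k\varphi_k'^2\,|\psi|^2.\tag{A6}$$

### 2. Averaging over the wells

The many weakly attracting wells produce a background that is logarithmically large in $1/\epsilon$. The next lemma allows us to subtract it without losing a logarithm.

**Lemma 1.** *Let $h_{s,p}=s^{p-2}(U+s^2)^{-p/2}$, with $0<s\le1$ and $p\in\{2,\frac52,4\}$. On every line and on the torus,*

$$\Big|\int(h_{s,p}-\langle h_{s,p}\rangle)f^2\Big|\le\frac Cs\|f\|\,\|f'\|.$$

*For $p>2$ one also has $\langle h_{s,p}\rangle\le C$.*

*Proof.* Write $h=h_{s,p}$. By integration by parts, it suffices to find an $x$-primitive of $h-\langle h\rangle$ bounded by $C/s$.

Let $p>2$. For $0\le k\le3$, Eq. (A2) gives $|\nabla^kh|\le Cs^{p-2}(s+d)^{-p-k}$, and hence $\langle|\nabla^kh|\rangle\le Cs^{-k}$. Therefore $|\hat h(q)|\le C(1+s|q|)^{-3}$.

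In a shell $M\le|q|<2M$, the numbers $\xi$ are separated from each other and from zero by $c/M$. Consequently

$$\sum_{M\le|q|<2M}\xi^{-2}\le CM^2.\tag{A7}$$

Summing over dyadic $M$ shows that the mean-zero solution of $\Psi''=h-\langle h\rangle$ on the torus satisfies $|\Psi|\le Cs^{-2}$. Since $h\ge0$, we have $\Psi''\ge-C$, so

$$\Psi(x\pm1/s)\ge\Psi(x)\pm\Psi'(x)/s-Cs^{-2}.$$

It follows that $|\Psi'|\le C/s$.

For $p=2$, use $h_{s,2}=h_{1,2}+2\int_s^1h_{t,4}\,dt/t$. The first term is a fixed smooth function, whose mean-zero part has a bounded primitive by Eq. (A1). The second contributes a primitive bounded by $C\int_s^1t^{-2}dt\le C/s$. ∎

### 3. Elimination of the trapped component

We use explicit approximations to the landscape function $(-\Delta+V)^{-1}1$ of Ref. [15].

**Lemma 2.** *There is a constant $T\ge1$ such that the following holds for $\epsilon\le\epsilon_0=T^{-1/2}$ and $\Omega\le\epsilon^{-2}$, with $v=(V+T\epsilon^{-2})^{-1}$. Every $f\in H^1$ satisfies*

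$$\Omega^2\int vf^2\le E\|f\|^2+3\|Df\|^2.\tag{A8}$$

*Every positive square-integrable solution of Eq. (A3) satisfies*

$$a\le C\Omega v\sup b,\qquad\|b'\|\le C(\Omega\epsilon^2+\Omega^2\epsilon^3)\|b\|.\tag{A9}$$

*Proof.* We have $v\le\epsilon^2/T$, $E\le\epsilon^{-2}$, and $|Dv|^2\le CT^{-1}\epsilon^{-2}v^2$. For large $T$ this gives

$$2|Dv|^2+(V+E)v^2-2v\le-v .$$

Since $\Omega v\le1$, Eq. (A8) follows from $Q(\Omega vf,f)\ge0$. Taking $f=1$ on the torus, or an arbitrarily broad $f$ on a line and using Lemma 1, we get $E\ge\Omega^2\langle v\rangle$.

For $p=1,2$, Eq. (A2) gives

$$-\Delta v^p\ge v^p\big[c\epsilon^{-4}v-CV(v+\epsilon^{-4}v^2)\big].$$

Fix $T$ so large that also $C(v+\epsilon^{-4}v^2)\le\frac12$. Then

$$(-\Delta+V)v\ge1-C\epsilon^{-2}v,\qquad(-\Delta+V)v^2\ge v^2\big(c\epsilon^{-4}v+\tfrac12V\big)\ge cv .$$

The last step is checked separately for $V\le T\epsilon^{-2}$ and $V>T\epsilon^{-2}$. Hence $u=v+C\epsilon^{-2}v^2$, with a suitable $C$, satisfies $(-\Delta+V)u\ge1$.

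Evaluating Eq. (A3) at a maximum of $a/u$ gives $a\le\Omega u\sup b$. This is the first bound in Eq. (A9).

The inequality for $u$ also implies $\int|Da|^2+Va^2\ge\int a^2/u$. Completing the square in $Q(a,b)=0$, and then using $E\ge\Omega^2\langle v\rangle$ and Lemma 1, we obtain

$$\|b'\|^2\le\Omega^2\int(u-\langle v\rangle)b^2\le C\Omega^2\epsilon^4\big(\|b\|^2+\epsilon^{-1}\|b\|\|b'\|\big).$$

Here we used $v=\epsilon^4h_{\sqrt T\epsilon,2}$ and $\epsilon^{-2}v^2\le\epsilon^4h_{\epsilon,4}$. The second bound follows. ∎

## Appendix B: Strong Rabi coupling

Here we prove part (b). Its hypotheses say that

$$R=\gamma/\epsilon=\min(\Omega^2\epsilon^2,\epsilon^{-2})$$

is large. In particular, $\epsilon$ is small. We choose constants $K$ and $\beta$, in this order, and take $R$ large last.

As in Ref. [9], an induction on scales uses the evenness and the nondegenerate minimum of the potential. We carry it out with quadratic forms. Define

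$$W=\epsilon^{-2}(1+d/\epsilon)^{3/2},\qquad n=Wa^2+\gamma^2b^2,\qquad\mathcal N_y(\psi)=\int n\,dx .$$

Note that $n\ge\gamma^2|\psi|^2$.

### 1. Only the deepest wells bind

**Lemma 3.** *There is a constant $K$ such that, for large $R$ and all $y$ and $\psi$,*

$$\|a'\|^2+\mathcal N_y(\psi)\le C\Big[Q_y(\psi)+\epsilon^{-2}\int_{d<K\epsilon}a^2\Big].\tag{B1}$$

*Proof.* In this proof only $C_K$ depends on $K$.

*Case $\Omega\le\epsilon^{-2}$.* Let $v_K=(V+K^2\epsilon^{-2})^{-1}$ with $K^2\ge2T$. On the line $y=0$ we have $v-v_K\ge c\epsilon^2\mathbf 1_{|x|<\epsilon}$. Insert $f=e^{-\kappa|x|}$, with $\kappa\le1/\epsilon$, into Eq. (A8). By Lemma 1,

$$E+3\kappa^2\ge\Omega^2\langle v_K\rangle+(c-C/K)\gamma\kappa .$$

For large $K$, choosing $\kappa$ to be a small multiple of $\gamma$ gives

$$E\ge\Omega^2\langle v_K\rangle+c_1\gamma^2.\tag{B2}$$

Next put $\tilde V=V-W+C_K\epsilon^{-2}\mathbf 1_{d<K\epsilon}$, with $C_K$ so large that $\tilde V\ge1/v_K$ where $d<K\epsilon$. Where $d\ge K\epsilon$, we have $W\le V/2$ for large $K$, and

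$$\frac1{\tilde V}-v_K\le C\epsilon^4\big(\epsilon^{1/2}d^{-5/2}+K^2\epsilon^2d^{-4}\big)\le C\epsilon^4h_{K\epsilon,5/2}.$$

Now use $\tilde Va^2-2\Omega ab\ge-\Omega^2b^2/\tilde V$, Eq. (B2), and Lemma 1:

$$
\begin{aligned}
Q_y+C_K\epsilon^{-2}\int_{d<K\epsilon}a^2\ge{}&\|a'\|^2+\int Wa^2+\|b'\|^2\\
&+\Big(c_1-\frac CR\Big)\gamma^2\|b\|^2-\frac{C\gamma}K\|b\|\|b'\|.
\end{aligned}
$$

For large $K$ and $R$, the terms containing $b$ add up to at least $c_1\gamma^2\|b\|^2/2$.

*Case $\Omega\ge\epsilon^{-2}$.* Here $\gamma=1/\epsilon$. The trial state $a=b=e^{-x^2/\epsilon^2}$ on the line $y=0$ gives

$$0\le\Omega-E\le C\epsilon^{-2}.\tag{B3}$$

Since $E$ is nondecreasing in $\Omega$, Eq. (B2) at $\Omega=\epsilon^{-2}$ gives $E\ge2E_1$, where $E_1=c_1\epsilon^{-2}/2$. These bounds imply $\Omega^2/(E-E_1)-E\le C\epsilon^{-2}$. Completing the square in $b$ yields

$$Q_y\ge\|a'\|^2+E_1\|b\|^2+\int(V-C\epsilon^{-2})a^2 .$$

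For large $K$, $V-C\epsilon^{-2}\ge W$ wherever $d\ge K\epsilon$. This proves Eq. (B1). ∎

From now on $K$ is fixed, and constants may depend on it. The next lemma says that a node at the center of a well destroys its binding.

**Lemma 4.** *There is a length $\ell_0=c_2/\epsilon$ such that, for large $R$, one has $Q_y(\psi)\ge c\,\mathcal N_y(\psi)$ whenever $|y|\le K\epsilon$, $\psi(0)=0$, and $\psi$ is supported in $[-\ell_0,\ell_0]$.*

*Proof.* The two half-lines decouple, so by symmetry we may take $\psi$ supported in $x\ge0$. Let $J\ge K$. If $c_2$ and $\epsilon$ are small, Eq. (A1) gives $d\ge J\epsilon$ on $[x_*,\ell_0]$. On that interval $\epsilon|V'|\le CJ^{-1/2}W$. On $[0,x_*]$ we have $\epsilon V'\ge c\epsilon^{-3}x-C$, because $U'(0,y)=O(|y|^3)$.

The form (A4) remains nonnegative when the potential is translated. Hence, for $\tau>0$,

$$Q_y(\psi)\ge\int[V(x,y)-V(x-\tau\epsilon,y)]a^2\ge\tau\int(\epsilon V'-C\tau\epsilon^{-2})a^2 ,$$

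and so

$$\epsilon^{-3}\int_0^{x_*}xa^2\le C\tau^{-1}Q_y+C(\tau+\epsilon^2+J^{-1/2})\mathcal N_y .$$

Since $a(0)=0$, splitting the integral at $x=t\epsilon$ gives, for any $t>0$,

$$\epsilon^{-2}\int_0^{K\epsilon}a^2\le t^2\|a'\|^2+t^{-1}\epsilon^{-3}\int_0^{x_*}xa^2 .$$

Insert both bounds into Eq. (B1). Choose $t$ small, and then $\tau$, $1/J$, and $\epsilon$ small. All terms other than $Q_y$ are absorbed into the left side. ∎

### 2. Induction on scales

The *core* of well $i$ is the interval $|x-x_i|<K\epsilon$. The well is *$\delta$-resonant* on the line $y$ if $|y-y_i|<\delta$. We call the numbers $2^{-k}K\epsilon$, $k=0,1,\dots$, *scales*.

**Proposition 5.** *There is a constant $\beta>0$ such that, for large $R$, the following statement $P(\delta)$ holds at every scale. For all $y$, and all $\psi$ that vanish on the cores of all $\delta$-resonant wells,*

$$Q_y(\psi)\ge\beta(\delta/\epsilon)^2\mathcal N_y(\psi).\tag{B4}$$

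*Proof.* In this proof $c$ and $C$ do not depend on $\beta$. For small $\beta$, $P(K\epsilon)$ follows from Lemma 3. Assume $P$ at all scales down to $\delta$, and put

$$L=\sqrt\beta/\delta,\qquad X=\epsilon|x|/\sqrt\beta .$$

*Step 1: a Hardy inequality.* We claim that if $|y|\le\delta$, $\psi(0)=0$, and $\psi$ is supported in $[-L,L]$, then

$$Q_y(\psi)\ge c\int\frac{n}{(1+X)^2}.\tag{B5}$$

Use Eq. (A6) with $\varphi_0$ supported in $|x|\le\ell_0$, with $\varphi_k$ supported in $2^{k-2}\ell_0\le|x|\le2^k\ell_0$ for $k\ge1$, and with $\sum\varphi_k'^2\le C(\ell_0+|x|)^{-2}$. Lemma 4 handles $\varphi_0\psi$.

A nonzero piece with $k\ge1$ avoids the central core and lies in $|x|\le\ell=\min(2^k\ell_0,L)$. By Eq. (A1), any other well whose core meets this interval has $|y_i|\ge c_0/(2\ell)$. If $\sqrt\beta\le c_0/4$, then $\delta\le c_0/(4\ell)$, and hence $|y-y_i|\ge c_0/(4\ell)$.

We may therefore apply $P$ at the largest scale not exceeding $c_0/(4\ell)$, which is at least $\delta$. It gives $Q_y(\varphi_k\psi)\ge c\int\varphi_k^2n/X^2$. The error term in Eq. (A6) is at most $C\beta^{-1}R^{-2}\int n/(1+X)^2$, which proves the claim for large $R$.

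*Step 2: concentration.* For $|y|\le\delta$, let $\psi$ minimize $Q_y$ on $H_0^1(-L,L)$ subject to $\mathcal N_y=1$. Call the minimum $\lambda$, and suppose that

$$\lambda\le\beta(\delta/\epsilon)^2.\tag{B6}$$

For Lipschitz $F$, the Euler-Lagrange equation gives the Agmon identity [16]

$$Q_y(F\psi)=\lambda\int F^2n+\int F'^2|\psi|^2.\tag{B7}$$

Take $F=|x|(1+X)$. On $[-L,L]$ we have $\lambda(1+X)^2\le\beta(K+1)^2$. Equation (B5) therefore yields

$$c\int x^2n\le\big[\beta(K+1)^2+8\beta^{-1}R^{-2}\big]\int x^2n+2\gamma^{-2}.$$

For small $\beta$ and large $R$ we conclude that

$$\int x^2n\le C\gamma^{-2}.\tag{B8}$$

Since $|y|\le K\epsilon$, we have $W(x,y)\asymp W(x,0)$. For $|x|\ge x_*$, Eq. (A1) gives

$$(1+d/\epsilon)^{-1}\le C\min(1,\epsilon|x|).\tag{B9}$$

Thus $\epsilon^{-2}\int_{|x|>x_*}a^2\le C\int\epsilon|x|n\le C/R$. Lemma 3 and $\lambda\le\beta K^2$ now show that

$$\epsilon^{-2}\int_{|x|<K\epsilon}a^2\ge c.\tag{B10}$$

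*Step 3: the cost of an offset $y$.* We keep the assumption (B6). Split $\psi$ into its even and odd parts $\psi_e$ and $\psi_o$. Since $V(x,0)$ is even, $Q_0(\psi)=Q_0(\psi_e)+Q_0(\psi_o)\ge Q_0(\psi_o)$.

Expand $V$ to second order in $y$. The function $G=\partial_yV(x,0)$ is odd. The second derivative is at least $c\epsilon^{-4}$ for $|x|\le x_*$ and at least $-C\epsilon^{-4}$ elsewhere. By Step 2,

$$\lambda\ge Q_0(\psi_o)+2y\int Ga_ea_o+\Big(c-\frac CR\Big)\frac{y^2}{\epsilon^2}.\tag{B11}$$

We have $\epsilon|G|\le CW\min(1,\epsilon|x|)^{1/2}$. For $|x|\le x_*$ this follows from $\partial_yU(x,0)=O(|x|^3)$. For $|x|\ge x_*$ it follows from Eqs. (A2) and (B9).

By the Cauchy-Schwarz inequality and Eq. (B5), applied to $\psi_o$ on the line $y=0$,

$$\Big|2y\int Ga_ea_o\Big|\le Q_0(\psi_o)+C\frac{y^2}{\epsilon^2}\int\min(1,\epsilon|x|)(1+X)^2Wa_e^2 .$$

By Eq. (B8), the last integral is at most $C\int(\epsilon|x|+X^2)n\le C(R^{-1}+\beta^{-1}R^{-2})$. Hence, for large $R$, Eq. (B11) gives $\lambda\ge c_3(y/\epsilon)^2$ with $c_3$ independent of $\beta$.

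Take $\beta<c_3/4$. Then Eq. (B6) is impossible for $\delta/2\le|y|\le\delta$. For these $y$, Eq. (B4) therefore holds for *every* $\psi$ supported in $[-L,L]$.

*Step 4: the next scale.* Let $y$ be arbitrary, and let $\psi$ vanish on the cores of all $\delta/2$-resonant wells. Apply Eq. (A6) with intervals of length $L/2$. The error is at most

$$C(\gamma L)^{-2}\mathcal N_y(\psi)\le\tfrac12\beta(\delta/\epsilon)^2\mathcal N_y(\psi)\tag{B12}$$

for large $R$, uniformly in $\delta$.

Suppose an interval meets the core of a well with $\delta/2\le|y-y_i|<\delta$. It then lies in $|x-x_i|\le L$, and Step 3 applies after translation by $(x_i,y_i)$. On all other intervals $P(\delta)$ applies. Every piece thus satisfies Eq. (B4). Summing and subtracting the error (B12) proves $P(\delta/2)$. ∎

### 3. Existence of the ground state

We now fix $\beta$. Because $-E$ is the bottom of the spectrum, $\inf Q_0/\mathcal N_0=0$. For any scale $\delta$, choose a function for which this ratio is below $\frac12\beta(\delta/\epsilon)^2$. By Eq. (B12), one of its pieces violates Eq. (B4). By $P(\delta)$, that piece meets the core of a $\delta$-resonant well. Translating this well to the origin gives an offset $|y|<\delta$ for which Eq. (B6) holds.

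The corresponding minimizers can be taken nonnegative. They are bounded in $H^1$ and satisfy Eqs. (B8) and (B10). As $\delta\to0$, we have $y\to0$, $\lambda\to0$, and $L\to\infty$. A subsequence therefore converges locally uniformly to a solution of Eq. (A3) on the line $y=0$.

Equation (B8) prevents loss of mass. The limit thus has $\mathcal N_0=1$ and satisfies Eqs. (B8) and (B10). By the Perron-Frobenius theorem it is positive and nondegenerate, and hence even. Below, $\psi$ denotes this state.

### 4. Exponential decay

We show that the state decays at a fixed rate between resonant wells, and that these wells are too rare to undo the decay. The counting is in the spirit of Siegel's treatment of small divisors [17].

Let $I_k=[k\ell,(k+1)\ell]$ with $\ell=A/\gamma$, where $A\ge K$ is a constant satisfying $\beta K^2A^2\ge8e^2$. Put $f_k=\ln\int_{I_k}n$. Then $f_k\le0$ and $f_k\to-\infty$. For $k\ge2$ define

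$$\sigma_k=2\max_i\ln^+(K\epsilon/|y_i|),$$

where $i$ runs over the wells whose cores meet $I_{k-1}\cup I_k\cup I_{k+1}$. The central well is not among them. We set $\sigma_k=0$ if there are none.

For $2\le p\le p'$, let $F$ equal one on $I_p\cup\dots\cup I_{p'}$ and fall linearly to zero on the two adjacent cells. Combine Eq. (B7), in which now $\lambda=0$, with Proposition 5. Rounding down to a scale costs at most a factor of four, and we obtain

$$\max_{p\le l\le p'}f_l\le\max(f_{p-1},f_{p'+1})-2+\max_{p\le l\le p'}\sigma_l.\tag{B13}$$

Fix $k\ge2$. Let $m>k$ be the first index with $f_m\le\min_{1\le l\le k}f_l$. Then $f_m$ is the smallest of $f_1,\dots,f_m$. Put $\Sigma=\sum_{l=2}^{m-1}\sigma_l$.

*The resonances are rare.* Each well enters $\Sigma$ a bounded number of times. By Eq. (A1), the relevant $y_i$ are separated from each other and from zero by $c_0/Y$, where $Y=\max(1,2m\ell)$. Since $\sum_{l\ge1}\ln^+(z/l)\le z$,

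$$\Sigma\le C\epsilon Y\le Cm(\epsilon+A/R)\le m/7\tag{B14}$$

for large $R$.

*The total ascent is at most $\Sigma$.* We have

$$\sum_{p=2}^m(f_p-f_{p-1})_+=\int\#\{2\le p\le m:\ f_{p-1}\le t<f_p\}\,dt .$$

Each $p$ counted at level $t$ starts a maximal block of indices on which $f>t$. These blocks are disjoint, and they end before $m$ because $f_m\le t$. By Eq. (B13), the index $l$ that maximizes $\sigma_l$ in a block satisfies $f_l-\sigma_l\le t<f_l$. A given $l$ can play this role only for a set of levels of length $\sigma_l$. The integral is therefore at most $\Sigma$.

*The total variation is large.* Equation (B13) for a single cell gives $|f_l-f_{l-1}|+|f_{l+1}-f_l|\ge2-\sigma_l$. So the variation of $f_1,\dots,f_{m-1}$ is at least $m-3-\Sigma/2$.

The net change of a sequence is twice its ascent minus its variation. Hence $f_{m-1}\le3-m+\frac52\Sigma$, and

$$f_k\le\min_{1\le l\le k}f_l+\Sigma\le f_{m-1}+\Sigma\le3-k/2 .$$

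Since $\psi$ is even, we conclude that

$$\int_{|x|>t}n\le Ce^{-c\gamma t}.\tag{B15}$$

### 5. Width and population

The normalization and Eq. (B10) give $\|a\|^2\asymp\epsilon^2$ and $\|b\|\le1/\gamma$. We claim that also

$$\|b'\|\le C\gamma\|b\|,\qquad\|b\|\ge c/\gamma .$$

For $\Omega\le\epsilon^{-2}$, the first bound follows from Eq. (A9). Equations (B10) and (A9) then give $c\le\gamma\sup b^2\le\gamma\|b\|\|b'\|\le C\gamma^2\|b\|^2$, which is the second.

For $\Omega\ge\epsilon^{-2}$, the equation $Q_0(\psi)=0$ implies $\|b'\|^2\le(\Omega-E)\|\psi\|^2$. Both bounds now follow from Eq. (B3) and $a\le b$.

Consequently $N_\uparrow\asymp\epsilon^2\gamma^2$, and Eq. (B15) gives Eq. (7). Equation (B8) gives $w_\downarrow\le C/\gamma$, while $\chi_\downarrow\le\sup b^2/\|b\|^2\le C\gamma$.

The reverse bounds follow from $w_\downarrow\chi_\downarrow\ge c$. This holds by the Cauchy-Schwarz inequality, because at least half of the spin-down population lies in $|x|\le\sqrt2\,w_\downarrow$. Part (b) is proved. ∎

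## Appendix C: Weak Rabi coupling and shallow lattices

Here we prove part (a). We bound the ground state on the torus uniformly in $\rho$ and then let $\rho\to0$. Such elliptic regularization goes back to Moser [18]. The use of Eq. (3) to close a priori estimates without a Newton iteration follows an idea of Herman [19]. Identities obtained by differentiating a ground-state equation appear in Ref. [20].

### 1. A priori bound

For $\rho>0$ the ground state on the torus is smooth, positive, and nondegenerate. Normalize it by $\min b=1$ and put $S=\ln b$. Define

$$(s,\eta^2)=\begin{cases}(\epsilon,\ \Omega^2\epsilon^2),&\epsilon\le\epsilon_0,\\(1,\ \min(\epsilon^{-4},\Omega)),&\epsilon>\epsilon_0.\end{cases}$$

Either hypothesis of part (a) makes $\eta$ as small as we wish.

**Lemma 6.** *If $\eta$ is small and $\max b\le2$, then for all $M>0$ and uniformly in $\rho$,*

$$\sum_{M\le|q|<2M}|\hat S(q)|\le C\eta\min\{sM,(sM)^{-1/2}\}.\tag{C1}$$

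*Proof.* We first show that, for all $f$,

$$a\le C\Omega\epsilon^4s^{-2},\qquad\epsilon^{-4}\int a^2f^2\le C\eta^2\big(\|f\|^2+s^{-2}\|f'\|^2\big).\tag{C2}$$

For $\epsilon\le\epsilon_0$, Eq. (A9) gives the first bound and also $\epsilon^{-4}a^2\le C\eta^2h_{\epsilon,4}$. Lemma 1 then gives the second.

For $\epsilon>\epsilon_0$, take $u=1-\tau V$ with a small constant $\tau$. By Eq. (A2), $u\ge\frac12$ and $(-\Delta+V)u\ge c\epsilon^{-4}$. As in Lemma 2, this gives $a\le C\Omega\epsilon^4$. Together with $a\le b\le2$ it yields $\epsilon^{-4}a^2\le C\eta^2$.

Now let $\partial$ be $\partial_x$ or $\partial_y$. Differentiating Eq. (A3) once and twice and integrating by parts gives two sum rules:

$$Q(\partial\psi)=\tfrac12\int(\partial^2V)a^2,\tag{C3}$$

$$Q(\partial^2\psi)=2\int(\partial^2V)(\partial a)^2-\tfrac12\int(\partial^4V)a^2.\tag{C4}$$

Equations (A5), (C2), and (C3) imply

$$\|\partial S'\|^2+\Omega\int ab\,[\partial\ln(a/b)]^2\le C\eta^2.\tag{C5}$$

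Write $\partial a=a\,\partial\ln(a/b)+a\,\partial S$, and apply the two bounds of Eq. (C2) to the two terms. With Eq. (C5) this gives $\epsilon^{-4}\|\partial a\|^2\le C\eta^2(s^{-2}+\|\nabla b\|^2)$. For $Z=\partial^2b/b$, Eqs. (A5) and (C4) then yield

$$\|Z'\|\le C\eta\,(s^{-1}+\|\nabla b\|).\tag{C6}$$

Observe that $\langle Z\rangle=\|\partial S\|^2\ge0$ and $\int Zb^2=-\|\partial b\|^2$. By Parseval's identity and $|\xi||q|\ge c$,

$$\|\partial b\|^2\le-\int(Z-\langle Z\rangle)b^2\le C\|Z'\|\,\|\nabla(b^2)\|\le C\|Z'\|\,\|\nabla b\|.$$

Sum over the two choices of $\partial$ and insert Eq. (C6). For small $\eta$ we find $\|\nabla S\|\le\|\nabla b\|\le C\eta/s$.

We also have $\|S'\|\le C\eta s$. For $\epsilon\le\epsilon_0$ this follows from Eq. (A9), and for $s=1$ from the bound just proved. Combining these two estimates with Eq. (C5),

$$\sum_{q\ne0}\big(s^{-2}\xi^2+s^2|q|^2+\xi^2|q|^2\big)|\hat S(q)|^2\le C\eta^2 .$$

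Consider the sum of the reciprocal weights over the shell $M\le|q|<2M$. By Eq. (A7) it is at most $Cs^2M^2$. By the separation of the numbers $\xi$, it is also at most $C\sum_{k\ge1}(s^2M^2+k^2)^{-1}\le C/(sM)$. The Cauchy-Schwarz inequality gives Eq. (C1). ∎

### 2. Removal of the regularization

Summing Eq. (C1) over dyadic $M$ shows that $\max b\le2$ implies $\max b\le e^{C\eta}<2$. At zero coupling the ground state is $(0,1)$ and is nondegenerate. For fixed $\rho>0$ it depends continuously on $\Omega$ in the sup norm, and $\eta$ is nondecreasing in $\Omega$. Hence $\max b<2$ and Eq. (C1) hold throughout the range of part (a).

Now let $\rho\to0$. By Eq. (C1) the functions $S$ are equicontinuous. Along a subsequence, $b$ converges uniformly, $a$ converges weak-$*$ in $L^\infty$, and $E$ converges. The limit solves Eq. (A3) with $\rho=0$ in the sense of distributions, with $1\le b\le2$ and $0\le a\le2$.

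The first equation shows that $a\not\equiv0$, and the average of the second gives $E>0$. Therefore

$$a=\Omega(-\partial_x^2+V+E)^{-1}b$$

on almost every line. The right side is positive. It is also continuous on the torus, by the resolvent identity in the sup norm. Thus Eq. (A3) holds on every line. On $y=0$ we obtain a quasiperiodic solution whose components are bounded away from zero.

Finally, apply Eq. (A5) to this solution. It shows that there is no spectrum below the limiting value $-E$. Broad cutoff functions $f=g$ show that $-E$ is the bottom of the spectrum. A normalizable state at this energy would have $Q=0$, so by Eq. (A5) it would be a constant multiple of $(a,b)$. This is impossible, and part (a) is proved. ∎
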